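\documentclass[reqno]{amsart}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spar}{spar}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Marton's Conjecture for Quantum Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

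\begin{abstract}
We prove a polynomial Freiman--Ruzsa theorem for quantum convolution. If the convolution of two states of $n$ qudits increases their ranks by a factor at most $K$, then both states are supported on polynomially many in $K$ syndrome spaces of one stabilizer code, whose dimension exceeds neither rank. The bound does not depend on $n$. We prove the analogous theorem for the von Neumann entropy with a linear bound. This solves the inverse sum set problem for the quantum doubling constant of Bu, Gu and Jaffe. The main new tool is a Pl\"unnecke inequality for range projections. As an application, a pure state of $n$ qubits with at most $K2^n$ nonzero Pauli expectations is a linear combination of at most $8K^{104}$ orthogonal stabilizer states.
\end{abstract}

\maketitle

\textbf{Keywords:} Quantum convolution, sum set estimates, Freiman--Ruzsa theorem, stabilizer codes, Pauli rank

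\section{Introduction}

Ruzsa described the finite sets $A$ with $|A+A|\leq K|A|$ in an abelian group of bounded exponent in 1999 \cite{Ruz}. He also recorded a conjecture of Marton: such a set is covered by $(2K)^{O(1)}$ cosets of a subgroup of size at most $|A|$. Gowers, Green, Manners and Tao proved this conjecture and its analogue for the Shannon entropy \cite{GGMT1,GGMT2}.

In quantum information, the role of a subgroup is played by a stabilizer code \cite{Got}. The Weyl operators on $(\CC^d)^{\otimes n}$ are indexed by $\Z_d^{2n}$. A subgroup $L$ is called isotropic if its Weyl operators commute. Their joint eigenspaces are the \emph{syndrome spaces} of $L$. These are mutually orthogonal stabilizer codes of dimension $D_L=d^n/|L|$, and they correspond to cosets. When $D_L=1$, they define a \emph{stabilizer basis}.

The role of the sum is played by the quantum convolution of Bu, Gu and Jaffe \cite{BGJ1,BGJ2}. Suppose $d$ is an odd prime, and $s,t\in\Z_d$ are nonzero with $s^2+t^2=1$. For states $\rho,\sigma$ of $n$ qudits,
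\[
\rho\boxtimes\sigma=\Tr_2\big(U_{s,t}(\rho\otimes\sigma)U_{s,t}^*\big),
\qquad U_{s,t}|i,j\rangle=|si+tj,-ti+sj\rangle .
\]
Bu, Gu and Jaffe introduced the quantum doubling constant, which measures the increase $S(\rho\boxtimes\rho)-S(\rho)$ of the von Neumann entropy. They initiated the study of the inverse problem, namely to describe the states for which this increase is small \cite{BGJ2}.

In this paper, we solve the inverse problem for the rank and for the entropy, for arbitrary mixed states and uniformly in $n$. Throughout, $C$ denotes an absolute constant.

\begin{theorem}[Theorem \ref{Thm:rank}, \S\ref{Sec:Qudits}]\label{main1}
Suppose $\rho,\sigma$ are states of $n$ qudits, $m=\min\{\rank\rho,\rank\sigma\}$, and
\[
\rank(\rho\boxtimes\sigma)\leq Km.
\]
Then there is an isotropic subgroup $L$ with $D_L\leq m$, such that each of $\rho$ and $\sigma$ is supported on the sum of at most $(2K)^{Cd^4}$ syndrome spaces of $L$. Conversely, if each of them is supported on $N$ syndrome spaces of $L$, then $\rank(\rho\boxtimes\sigma)\leq N^2D_L$.
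\end{theorem}

Let $h_L(\rho)$ be the Shannon entropy of the outcome when the syndrome of $L$ is measured in the state $\rho$. We define
\[
\Delta_L(\rho)=h_L(\rho)+|\log D_L-S(\rho)|.
\]
It vanishes if and only if $\rho$ is the normalized projection onto a syndrome space of $L$.

\begin{theorem}[Theorem \ref{Thm:entropy}, \S\ref{Sec:Qudits}]\label{main2}
Suppose $\rho,\sigma$ are states of $n$ qudits, and $k=S(\rho\boxtimes\sigma)-\frac12S(\rho)-\frac12S(\sigma)$. Then
\[
k\leq \min_L\big(\Delta_L(\rho)+\Delta_L(\sigma)\big)\leq Cd^4k,
\]
where $L$ ranges over the isotropic subgroups.
\end{theorem}

The inverse estimate in \cite{BGJ2} is for pure states, and its constant depends on the state. The direct entropy inequalities conjectured there, namely convolutional strong subadditivity and a triangle inequality, were proved recently by Goodarzi \cite{Goo}. We know of no earlier inverse theorem that is uniform in $n$, either for the rank or for the von Neumann entropy.

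We prove both theorems for arbitrary Weyl systems of bounded exponent, so the results apply to every local dimension. For a pure state $\psi$, the numbers $d^{-n}|\langle\psi,w(\xi)\psi\rangle|^2$ form a probability distribution on the Weyl operators $w(\xi)$. The size of its support is the Pauli rank of Bu and Koh \cite{BuKoh}, which we write as $K(\psi)d^n$. Its Shannon entropy is $n\log d+M_1(\psi)$, where $M_1$ is the stabilizer entropy of order one \cite{LOH}. Let $\spar(\psi)$ be the least number of nonzero amplitudes of $\psi$ in a stabilizer basis. Let $P_1(\psi)$ be the least Shannon entropy of a measurement of $\psi$ in a stabilizer basis.

\begin{theorem}[\S\ref{Sec:Qudits}]\label{main3}
Suppose $d\geq2$ and $\psi$ is a pure state of $n$ qudits. Then
\[
K(\psi)^{1/2}\leq\spar(\psi)\leq(2K(\psi))^{Cd^4},
\qquad
\tfrac12M_1(\psi)\leq P_1(\psi)\leq Cd^4M_1(\psi).
\]
For qubits, $\spar(\psi)\leq 8K(\psi)^{104}$ and $P_1(\psi)\leq272M_1(\psi)$.
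\end{theorem}

In particular, the exact stabilizer rank of $\psi$ is bounded by a polynomial in $K(\psi)$. The closest earlier results come from tolerant testing of stabilizer states, where the theorem of \cite{GGMT1} was applied to Pauli spectra by Arunachalam and Dutt \cite{AD}; see also \cite{ABD,BvDH,MT,IL}. Those results start from a weaker hypothesis, on a moment of the Pauli spectrum, and find one stabilizer state with polynomially large overlap. Theorem \ref{main3} describes the whole state, including its arbitrarily small amplitudes.

We use the classical theorems of \cite{GGMT1,GGMT2} as a black box. The link to them is that a sum of $d$ independent copies of a quantum system is commutative. Thus we have to pass from a bound for one convolution to bounds for long sums. For the entropy this follows from submodularity. The logarithm of the rank is not submodular on general quantum states, and we need a different argument. In \S\ref{Sec:Preliminaries} we define quantum variables $X$ and their sums. As in the sum set estimates of Jiang, Liu and Wu for subfactors \cite{JLW}, the size $|X|$ is the trace of a range projection. We extend the Pl\"unnecke inequality \cite{Plu}, in the form due to Petridis \cite{Pet}, to this setting.

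\begin{theorem}[Theorem \ref{Thm:Plunnecke}]\label{main4}
Suppose $X,Y$ are quantum variables and $|X+Y|\leq K|X|$. Then there is a quantum variable $X'$ supported in $X$, such that
\[
|Z+X'+Y|\leq K|Z+X'|
\]
for every quantum variable $Z$.
\end{theorem}

In \S\ref{Sec:Preliminaries}, we fix notation and state the results that we quote.
In \S\ref{Sec:Isotropic}, we study isotropic subgroups and sums with classical variables.
In \S\ref{Sec:Plunnecke}, we prove the Pl\"unnecke inequality.
In \S\ref{Sec:Rank} and \S\ref{Sec:Entropy}, we prove the inverse theorems for the size and for the entropy.
In \S\ref{Sec:Qudits}, we deduce Theorems \ref{main1}, \ref{main2} and \ref{main3}.
In \S\ref{Sec:Remarks}, we discuss the form of the bounds, give an application to unitaries, and list equivalent descriptions of sparse states.

\section{Preliminaries}\label{Sec:Preliminaries}

\subsection{Weyl systems and quantum variables}

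\begin{notation}
We fix an integer $d\geq2$ and a finite abelian group $V$ with $dV=0$. Its dual group is $G$, and the pairing is $\langle g,\xi\rangle$. The annihilator of a subgroup of $V$ or $G$ is marked by $\perp$. Hilbert spaces are finite dimensional, $\Tr$ is the usual trace, and $\tau$ is the normalized trace. For a positive operator $b$, we write $\R(b)$ for its range projection and $b^{-1}$ for its inverse on that range.
\end{notation}

A \emph{Weyl system} over $V$ is a family of unitaries $W(\xi)$, $\xi\in V$, on a Hilbert space $\HH$, such that $W(0)=1$, $W(\xi)W(\eta)$ is a scalar multiple of $W(\xi+\eta)$, and $\tau(W(\xi))=0$ for $\xi\neq0$. These unitaries are orthonormal with respect to $\tau$. The relation
\[
W(\xi)W(\eta)=\beta(\xi,\eta)W(\eta)W(\xi)
\]
defines a bicharacter $\beta$ with $\beta(\xi,\xi)=1$. A subgroup $L$ is \emph{isotropic} if $\beta=1$ on $L\times L$.

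For any subgroup $L\leq V$, the span $\A_L$ of $W(L)$ is a unital $*$-algebra. The trace-preserving conditional expectation onto it is
\[
E_L(b)=\sum_{\xi\in L}\widehat b(\xi)W(\xi),\qquad \widehat b(\xi)=\tau(W(\xi)^*b).
\]
In particular, $E_LE_M=E_{L\cap M}$.

\begin{definition}
A \emph{quantum variable} $X=(W_X,x)$ consists of a Weyl system over $V$ and a \emph{density}, that is, a positive $x\in\A_V$ with $\tau(x)=1$. Its \emph{size} and its \emph{entropy} are
\[
|X|=|V|\,\tau(\R(x)),\qquad h(X)=\log|V|-\tau(x\log x).
\]
A variable $X'=(W_X,a)$ is \emph{supported in} $X$ if $\R(a)\leq\R(x)$.
\end{definition}

We write $\HH_X,\beta_X,\A_X,E_X$ for the objects $\HH,\beta,\A_V,E_V$ belonging to $X$. The densities of $X,Y,Z$ are denoted by $x,y,z$.

\begin{definition}
The \emph{sum} $X+Y$ has the Weyl system $W_X(\xi)\otimes W_Y(\xi)$ and the density
\[
x*y=E_{X+Y}(x\otimes y)=\sum_{\xi\in V}\widehat x(\xi)\widehat y(\xi)\,W_X(\xi)\otimes W_Y(\xi).
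\]
The sum of $j$ copies of $Y$ is denoted by $jY$.
\end{definition}

Two variables $X,Y$ are \emph{isomorphic} if there is a $*$-isomorphism $\A_X\to\A_Y$ which takes $x$ to $y$ and each $W_X(\xi)$ to a scalar multiple of $W_Y(\xi)$. Such a map preserves $\tau$. Hence the size, the entropy and the isomorphism class of a sum depend only on isomorphism classes. The sum is associative, and it is commutative up to isomorphism. Moreover, $\beta_{X+Y}=\beta_X\beta_Y$. Treating classical and quantum summands together in this way goes back to Werner \cite{Wer}.

\begin{example}\label{Ex:classical}
Let $\mu$ be a probability distribution on $G$. Take $\HH=\ell^2(G)$, let $W(\xi)$ be multiplication by $\langle\cdot,\xi\rangle$, and let $x=|G|\mu$. We call this a \emph{classical variable}. Its size is the cardinality of the support of $\mu$, and its entropy is the Shannon entropy. The sum of classical variables is isomorphic to the classical variable of the convolution. For a nonempty $A\subseteq G$, the uniform variable on $A$ is denoted by $U_A$.
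\end{example}

\begin{example}\label{Ex:qudit}
Take $V=\Z_d^{2n}$ and the usual Weyl operators $w(\xi)$ on $(\CC^d)^{\otimes n}$. They span all operators. A state $\rho$ defines the variable $X_\rho=(w,d^n\rho)$, and
\[
|X_\rho|=d^n\rank\rho,\qquad h(X_\rho)=n\log d+S(\rho).
\]
For an isotropic $L$, we have $|L^\perp|=d^nD_L$.
\end{example}

\begin{lemma}\label{Lem:range}
The projection $\R(x*y)$ is the smallest projection of $\A_{X+Y}$ that dominates $\R(x)\otimes\R(y)$. In particular, it depends only on $\R(x)$ and $\R(y)$, and it is increasing in both.
\end{lemma}
\begin{proof}
For a projection $q\in\A_{X+Y}$, we have $\tau((1-q)(x\otimes y))=\tau((1-q)(x*y))$. The left side vanishes if and only if $q\geq\R(x\otimes y)$, and the right side vanishes if and only if $q\geq\R(x*y)$.
\end{proof}

We will use the notation
\[
k(X,Y)=h(X+Y)-\tfrac12h(X)-\tfrac12h(Y).
\]

\subsection{Previous results}

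In the next two statements, $C_0$ is an absolute constant.

\begin{theorem}\label{Thm:PFR}
Suppose $A\subseteq G$ is nonempty and $|A+A|\leq K|A|$. Then $A$ is covered by at most $(2K)^{C_0d^3}$ cosets of a subgroup $H\leq G$ with $|H|\leq|A|$. For $d=2$, at most $2K^{12}$ cosets are needed.
\end{theorem}
\begin{proof}
See \cite[Theorem 1.1]{GGMT2} and \cite[Theorem 1.2]{GGMT1}.
\end{proof}

\begin{theorem}\label{Thm:ePFR}
Suppose $Z$ is a classical variable. Then there is a subgroup $H\leq G$ with $k(Z,U_H)\leq C_0d^3\,k(Z,Z)$. For $d=2$, the factor $C_0d^3$ can be replaced by $11/2$.
\end{theorem}
\begin{proof}
Apply \cite[Theorem 1.3]{GGMT2} and \cite[Theorem 1.8]{GGMT1} to $Z$ and $-Z$, whose entropic Ruzsa distance is $k(Z,Z)$.
\end{proof}

\begin{proposition}[Monotonicity of relative entropy]\label{Prop:DPI}
For densities $b,c$ with $\R(b)\leq\R(c)$, let $D(b\|c)=\tau(b\log b-b\log c)$. If $E$ is a trace-preserving conditional expectation, then $D(E(b)\|E(c))\leq D(b\|c)$.
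\end{proposition}
\begin{proof}
See \cite{Lin}.
\end{proof}

\section{Isotropic Subgroups}\label{Sec:Isotropic}

In this section, we relate quantum variables to classical ones. We start with the structure of the algebras $\A_M$, which is standard. For an isotropic $L$, the algebra $\A_L$ is commutative. We call its $|L|$ minimal projections the \emph{syndrome projections} of $L$.

\begin{lemma}\label{Lem:structure}
Suppose $W$ is a Weyl system over $V$.
\begin{itemize}
\item[(1)] Every syndrome projection of an isotropic $L$ has normalized trace $1/|L|$.
\item[(2)] Let $M\leq V$, let $L_0=\{\xi\in M:\beta(\xi,M)=1\}$, and let $r=[M:L_0]^{1/2}$. Then the center of $\A_M$ is $\A_{L_0}$, and every minimal projection of $\A_M$ has normalized trace $r/|M|$.
\item[(3)] If $L$ is maximal isotropic, then its syndrome projections are minimal in $\A_V$, and $|L^\perp|\leq|X|$ for every variable $X=(W,x)$.
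\end{itemize}
\end{lemma}
\begin{proof}
(1) Each $W(\xi)$, $\xi\in L$, acts on a syndrome projection $e$ by a scalar of modulus one. Thus $|\widehat e(\xi)|=\tau(e)$ on $L$, and $\tau(e)=\tau(e^*e)=|L|\tau(e)^2$.

(2) Conjugation by $W(\eta)$ multiplies $W(\xi)$ by $\beta(\eta,\xi)$. Hence the center is $\A_{L_0}$. For a syndrome projection $e$ of $L_0$, the full matrix algebra $e\A_M$ is spanned by the $eW(\xi)$, where $\xi$ runs over representatives of $M/L_0$. So its dimension is at most $r^2$. The $|L_0|$ dimensions add up to $|M|=r^2|L_0|$, so all of them equal $r^2$. By (1), a minimal projection has trace $1/(r|L_0|)=r/|M|$.

(3) If $\beta(\xi,L)=1$, then $L$ and $\xi$ generate an isotropic subgroup, so $\xi\in L$. Therefore $\A_L$ is maximal abelian in $\A_V$, and its minimal projections are minimal in $\A_V$. By (2), all minimal projections of $\A_V$ have the same trace. Hence $\tau(\R(x))\geq1/|L|$.
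\end{proof}

\begin{lemma}\label{Lem:classical}
If $\beta_Z=1$, then $Z$ is isomorphic to a classical variable. In particular, this holds for $Z=dY$, for any quantum variable $Y$.
\end{lemma}
\begin{proof}
Choose a character $\lambda$ of the commutative algebra $\A_Z$, and put $W'(\xi)=W_Z(\xi)/\lambda(W_Z(\xi))$. The operators $W'(\xi)W'(\eta)$ and $W'(\xi+\eta)$ are proportional, and $\lambda$ takes the value $1$ on both. So they are equal. Thus $W'(\xi)\mapsto\langle\cdot,\xi\rangle$ is a trace-preserving $*$-isomorphism onto the functions on $G$. Finally, $\beta_{dY}(\xi,\eta)=\beta_Y(\xi,\eta)^d=\beta_Y(d\xi,\eta)=1$.
\end{proof}

The group $G$ acts on $\A_X$ by the trace-preserving $*$-automorphisms
\[
\alpha_g(W_X(\xi))=\overline{\langle g,\xi\rangle}\,W_X(\xi).
\]

\begin{lemma}\label{Lem:twirl}
For a nonempty $A\subseteq G$, the variable $X+U_A$ is isomorphic to $\big(W_X,|A|^{-1}\sum_{g\in A}\alpha_g(x)\big)$. For a subgroup $H$, the variable $X+U_H$ is isomorphic to $(W_X,E_{H^\perp}(x))$.
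\end{lemma}
\begin{proof}
The density of $U_A$ has the coefficients $|A|^{-1}\sum_{g\in A}\overline{\langle g,\xi\rangle}$. For $A=H$, this is the indicator function of $H^\perp$. The isomorphism is $W_X(\xi)\otimes\langle\cdot,\xi\rangle\mapsto W_X(\xi)$.
\end{proof}

\begin{definition}
Suppose $L$ is isotropic for $X$. The numbers $\tau(ex)$, where $e$ runs over the syndrome projections of $L$, form a probability distribution. We denote the size of its support by $N_L(X)$ and its Shannon entropy by $h_L(X)$. We put
\[
\Delta_L(X)=h_L(X)+\big|\log|L^\perp|-h(X)\big|.
\]
\end{definition}

Note that $\R(x)$ lies under the sum of the $N_L(X)$ syndrome projections with $\tau(ex)>0$. Since $E_L(x)=|L|\sum_e\tau(ex)e$, Lemma \ref{Lem:twirl} gives
\begin{equation}\label{Equ:syndrome}
|X+U_{L^\perp}|=N_L(X)|L^\perp|,\qquad h(X+U_{L^\perp})=h_L(X)+\log|L^\perp|.
\end{equation}

The classical inverse theorems produce a subgroup $H$ whose annihilator need not be isotropic. The next proposition controls the defect. A step of this kind also occurs in \cite{ABD,BvDH}.

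\begin{proposition}\label{Prop:radical}
Suppose $X$ is a quantum variable and $H\leq G$. Take $M=H^\perp$, and define $L_0$ and $r$ as in Lemma \ref{Lem:structure}. Then $|L_0^\perp|=r^2|H|$, and
\[
r|H|\,N_{L_0}(X)\leq|X+U_H|,\qquad \log(r|H|)+h_{L_0}(X)\leq h(X+U_H).
\]
\end{proposition}
\begin{proof}
We have $|L_0^\perp|=r^2|V|/|M|=r^2|H|$. Write $E_M(x)=\sum_i\lambda_if_i$, where the $f_i$ are minimal projections of $\A_M$ with sum $1$. By Lemma \ref{Lem:structure}, the numbers $\pi_i=\lambda_ir/|M|$ form a probability distribution. By Lemma \ref{Lem:twirl},
\[
|X+U_H|=r|H|\cdot\#\{i:\pi_i>0\},\qquad h(X+U_H)=\log(r|H|)-\sum_i\pi_i\log\pi_i.
\]
Each $f_i$ lies under one syndrome projection $e$ of $L_0$, and $\sum_{f_i\leq e}\pi_i=\tau(ex)$. So $\pi$ refines the syndrome distribution, and both inequalities follow.
\end{proof}

\section{The Pl\"unnecke Inequality}\label{Sec:Plunnecke}

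In this section, we prove sum set estimates for the size. The first one is the counterpart of \cite[Theorem 4.1]{JLW}, and it follows in the same way from the inequalities of Young and H\"older.

\begin{proposition}\label{Prop:lower}
For quantum variables $X,Y$, we have $\max\{|X|,|Y|\}\leq|X+Y|$.
\end{proposition}
\begin{proof}
By Lemma \ref{Lem:range}, we may assume that $x=p/\tau(p)$ for a projection $p$. Since $E_{X+Y}(1\otimes y)=1$, we have $x*y\leq1/\tau(p)$. Hence $1=\tau(x*y)\leq\tau(\R(x*y))/\tau(p)$. The bound for $|Y|$ is symmetric.
\end{proof}

Petridis proves the classical Pl\"unnecke inequality by adding the elements of a set one at a time. A quantum variable has no elements. We replace this induction by an operator inequality which bounds $|X+Y|$ and survives convolution.

Fix a quantum variable $Y$. Choose a Hilbert space $\KK$ and a purification of $y$, that is, a unit vector $\theta\in\HH_Y\otimes\KK$ with
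\[
\langle\theta,(c\otimes1)\theta\rangle=\tau(cy)\quad\text{for every operator $c$ on $\HH_Y$}.
\]
Let $\Theta$ be the projection onto $\CC\theta$.

\begin{definition}
A quantum variable $X$ is \emph{$K$-dominated} (with respect to $Y$) if
\begin{equation}\label{Equ:dominated}
x\otimes\Theta\leq K\,(x*y)\otimes1_\KK\quad\text{on }\HH_X\otimes\HH_Y\otimes\KK.
\end{equation}
\end{definition}

For any density $a\in\A_X$, the operator $b=a*y$ has $b^{-1}\in\A_{X+Y}$. Therefore
\begin{equation}\label{Equ:trace}
\tau\big((a\otimes y)b^{-1}\big)=\tau(bb^{-1})=\tau(\R(a*y)).
\end{equation}

\begin{lemma}\label{Lem:bound}
If $X$ is $K$-dominated, then $|X+Y|\leq K|X|$.
\end{lemma}
\begin{proof}
Put $b=x*y$, $u=x\otimes\Theta$ and $v=b\otimes1$. From $u\leq Kv$ we get $\|v^{-1/2}u^{1/2}\|^2=\|v^{-1/2}uv^{-1/2}\|\leq K$. Hence
\[
u^{1/2}v^{-1}u^{1/2}\leq K\R(u).
\]
We apply $\Tr$. By \eqref{Equ:trace}, the left side gives
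\[
\Tr(uv^{-1})=\dim\HH_X\cdot\tau\big((x\otimes y)b^{-1}\big)=\dim\HH_X\cdot\tau(\R(x*y)).
\]
The right side gives $K\rank x=K\dim\HH_X\cdot\tau(\R(x))$.
\end{proof}

\begin{lemma}\label{Lem:transfer}
If $X$ is $K$-dominated, then so is $Z+X$, for every quantum variable $Z$.
\end{lemma}
\begin{proof}
Tensoring \eqref{Equ:dominated} with $z$, we obtain
\[
z\otimes x\otimes\Theta\leq K\,z\otimes(x*y)\otimes1_\KK.
\]
Apply the positive map $E_{Z+X}\otimes\id$, where $\id$ acts on the operators on $\HH_Y\otimes\KK$. The left side becomes $(z*x)\otimes\Theta$. On the right side,
\[
z\otimes(x*y)=\sum_{\zeta,\xi}\widehat z(\zeta)\widehat x(\xi)\widehat y(\xi)\,W_Z(\zeta)\otimes W_X(\xi)\otimes W_Y(\xi),
\]
and the map keeps exactly the terms with $\zeta=\xi$. Their sum is $(z*x)*y$.
\end{proof}

It remains to find a dominated variable. The map $T$ below is of the type used in matrix and operator scaling \cite{Men,Gur}, where the use of Brouwer's theorem goes back to Menon \cite{Men}.

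\begin{proposition}\label{Prop:existence}
If $|X+Y|\leq K|X|$, then there is a $K$-dominated variable supported in $X$.
\end{proposition}
\begin{proof}
Put $p=\R(x)$ and $q=\R(x*y)$, so that $\tau(q)\leq K\tau(p)$. Define the isometry
\[
J:p\HH_X\to\HH_X\otimes\HH_Y\otimes\KK,\qquad Jv=v\otimes\theta.
\]
We have $(\R(y)\otimes1)\theta=\theta$, and $p\otimes\R(y)\leq q$ by Lemma \ref{Lem:range}. Thus $(q\otimes1)J=J$.

Let $\mathcal{D}$ be the set of densities $a\in\A_X$ with $\R(a)=p$. For $a\in\mathcal{D}$, the operator $b=a*y$ has range projection $q$. Hence
\[
c(a)=J^*(b^{-1}\otimes1)J
\]
is positive and invertible on $p\HH_X$. It belongs to $p\A_Xp$, because $b^{-1}\in\A_X\otimes\A_Y$. Define $T(a)=c(a)^{-1}\in p\A_Xp$. The map $T$ is continuous on $\mathcal{D}$, since the ranges of $b$ and $c(a)$ do not depend on $a$. By \eqref{Equ:trace},
\begin{equation}\label{Equ:pairing}
\tau(a\,c(a))=\tau(q).
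\end{equation}

The operator $\Gamma=(b^{-1/2}\otimes1)J$ satisfies $\Gamma^*\Gamma=c(a)$. So $\Gamma T(a)\Gamma^*$ is a projection, and it is at most $1$. Multiplying on both sides by $b^{1/2}\otimes1$, we get
\begin{equation}\label{Equ:T}
T(a)\otimes\Theta=JT(a)J^*\leq(a*y)\otimes1_\KK.
\end{equation}
Taking traces shows that $\tau(T(a))\leq\nu$, where $\nu=\dim(\HH_Y\otimes\KK)$.

Let $\varepsilon>0$. The set $\mathcal{D}_\varepsilon=\{a\in\mathcal{D}:a\geq\frac{\varepsilon}{\nu+\varepsilon}p\}$ is compact and convex, and it contains $p/\tau(p)$. The continuous map
\[
a\mapsto\frac{T(a)+\varepsilon p}{\tau(T(a)+\varepsilon p)}
\]
takes $\mathcal{D}_\varepsilon$ into itself. By Brouwer's theorem, there are $a_\varepsilon\in\mathcal{D}$ and $\lambda>0$ with
\[
T(a_\varepsilon)+\varepsilon p=\lambda a_\varepsilon.
\]
Then $T(a_\varepsilon)\leq\lambda a_\varepsilon$, so $c(a_\varepsilon)\geq\lambda^{-1}a_\varepsilon^{-1}$. Now \eqref{Equ:pairing} gives $\tau(q)\geq\tau(p)/\lambda$, and hence $\lambda\geq1/K$. Therefore $KT(a_\varepsilon)\geq a_\varepsilon-K\varepsilon p$. By \eqref{Equ:T},
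\[
(a_\varepsilon-K\varepsilon p)\otimes\Theta\leq K\,(a_\varepsilon*y)\otimes1_\KK.
\]
Let $a$ be a limit point of $a_\varepsilon$ as $\varepsilon\to0$. It is a density with $\R(a)\leq p$, and $(W_X,a)$ is $K$-dominated.
\end{proof}

\begin{theorem}[The Pl\"unnecke inequality]\label{Thm:Plunnecke}
Suppose $X,Y$ are quantum variables and $|X+Y|\leq K|X|$. Then there is a variable $X'$ supported in $X$, such that $|X'+Y|\leq K|X'|$, and $|Z+X'+Y|\leq K|Z+X'|$ for every quantum variable $Z$.
\end{theorem}
\begin{proof}
Take $X'$ from Proposition \ref{Prop:existence}, and apply Lemmas \ref{Lem:transfer} and \ref{Lem:bound}.
\end{proof}

\begin{corollary}\label{Cor:Plunnecke}
Suppose $X,Y,Z$ are quantum variables, and $m=\min\{|X|,|Y|\}$.
\begin{itemize}
\item[(1)] If $|X+Y|\leq Km$, then $|jY|\leq K^jm$ for all $j\geq1$.
\item[(2)] $|X|\,|Y+Z|\leq|X+Y|\,|X+Z|$.
\end{itemize}
\end{corollary}
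\begin{proof}
Take $X'$ from Theorem \ref{Thm:Plunnecke} with the constant $K_0=|X+Y|/|X|$.

(1) By induction, $|X'+jY|\leq K_0^j|X'|$. Since $K_0\leq K$, Proposition \ref{Prop:lower} gives
\[
|jY|\leq K_0^j|X|=K_0^{j-1}|X+Y|\leq K^jm.
\]

(2) By Proposition \ref{Prop:lower} and Lemma \ref{Lem:range}, $|Y+Z|\leq|Z+X'+Y|\leq K_0|Z+X'|\leq K_0|Z+X|$.
\end{proof}

The last estimate of this section takes the place of Ruzsa's covering lemma. Its proof is the averaging argument behind Shearer's inequality \cite{CGFS}.

\begin{proposition}\label{Prop:average}
Suppose $X$ is a quantum variable, $H\leq G$, and $B$ is a nonempty subset of a coset of $H$. Then
\[
|X+U_H|\leq\frac{|H|}{|B|}\,|X+U_B|.
\]
\end{proposition}
\begin{proof}
For $A\subseteq G$, put $f(A)=|V|\,\tau\big(\bigvee_{g\in A}\alpha_g(\R(x))\big)$, with $f(\emptyset)=0$. By Lemma \ref{Lem:twirl}, $f(A)=|X+U_A|$ for nonempty $A$. The function $f$ is invariant under translations, so we may assume that $B\subseteq H$.

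Enumerate $H=\{g_1,g_2,\ldots\}$, and put $\gamma_i=f(\{g_1,\ldots,g_i\})-f(\{g_1,\ldots,g_{i-1}\})$. When a fixed subspace is added to another subspace, the gain in dimension can only grow if the latter is made smaller. Adding the elements of $A\subseteq H$ in order, we obtain $f(A)\geq\sum_{g_i\in A}\gamma_i$. Each $g_i$ belongs to $B+g$ for exactly $|B|$ elements $g\in H$. Therefore
\[
|H|f(B)=\sum_{g\in H}f(B+g)\geq|B|\sum_i\gamma_i=|B|f(H).\qedhere
\]
\end{proof}

\section{The Inverse Theorem for the Size}\label{Sec:Rank}

In this section, we prove Marton's conjecture for quantum variables. We say that $X$ and $Y$ are \emph{compatible} if $\beta_X(\xi,\eta)=1$ is equivalent to $\beta_Y(\xi,\eta)=1$ for all $\xi,\eta$. Compatible variables have the same isotropic subgroups, and they have the same $L_0$ and $r$ in Proposition \ref{Prop:radical}.

\begin{theorem}\label{Thm:rank}
Suppose $X,Y$ are compatible quantum variables, and $m=\min\{|X|,|Y|\}$.
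\begin{itemize}
\item[(1)] If $|X+Y|\leq Km$, then there is an isotropic subgroup $L$ such that
\[
|L^\perp|\leq m,\qquad N_L(X),\,N_L(Y)\leq(2K)^{Cd^4}.
\]
For $d=2$, the last bound can be replaced by $8K^{104}$.
\item[(2)] For every isotropic $L$, we have $|X+Y|\leq N_L(X)N_L(Y)|L^\perp|$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Note that $K\geq1$ by Proposition \ref{Prop:lower}. By Lemma \ref{Lem:classical}, $dY$ is isomorphic to a classical variable. Let $A\subseteq G$ be its support. By Lemma \ref{Lem:range}, replacing a summand $dY$ by $U_A$ does not change the size of a sum. Proposition \ref{Prop:lower} and Corollary \ref{Cor:Plunnecke} (1) give
\[
|A|\geq m,\qquad|A+A|\leq K^{2d}m\leq K^{2d}|A|,\qquad|Y+U_A|\leq K^{d+1}m.
\]
By Corollary \ref{Cor:Plunnecke} (2),
\[
|X+U_A|\leq\frac{|Y+X|\,|Y+U_A|}{|Y|}\leq K^{d+2}m.
\]
From now on we use only the bound $K^{d+2}m$. So every estimate for $X$ also holds for $Y$, with the same subgroups.

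By Theorem \ref{Thm:PFR}, $A$ is covered by at most $\ell=(2K^{2d})^{C_0d^3}$ cosets of a subgroup $H$ with $|H|\leq|A|$. One of these cosets meets $A$ in a set $B$ with $|B|\geq|A|/\ell$. Put $\Lambda=\ell K^{d+2}$. By Proposition \ref{Prop:average},
\[
|X+U_H|\leq\frac{\ell|H|}{|A|}\,|X+U_A|\leq\Lambda\,\frac{m|H|}{|A|}\leq\Lambda\min\{m,|H|\}.
\]
Take $L_0$ and $r$ from Proposition \ref{Prop:radical}. Then
\begin{equation}\label{Equ:two}
rN_{L_0}(X)\leq\Lambda,\qquad r|H|\,N_{L_0}(X)\leq\Lambda m.
\end{equation}
In particular, $r\leq\Lambda$. If $|L_0^\perp|\leq m$, we take $L=L_0$, and then $N_L(X)\leq\Lambda$.

Otherwise, choose a chain of subgroups from $L_0$ to a maximal isotropic subgroup, in which each step has prime index. These primes divide $d$. By Lemma \ref{Lem:structure} (3), the chain has a first member $L$ with $|L^\perp|\leq m$. Then $|L^\perp|>m/d$, and so
\[
[L:L_0]=\frac{|L_0^\perp|}{|L^\perp|}\leq\frac{d\,r^2|H|}{m}.
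\]
Each syndrome projection of $L_0$ is the sum of $[L:L_0]$ syndrome projections of $L$. By \eqref{Equ:two},
\[
N_L(X)\leq[L:L_0]\,N_{L_0}(X)\leq d\,r\,\frac{r|H|N_{L_0}(X)}{m}\leq d\Lambda^2.
\]
In both cases, $N_L(X)\leq d\Lambda^2\leq(2K)^{Cd^4}$. For $d=2$, we can take $\ell=2K^{48}$. Then $\Lambda=2K^{52}$ and $d\Lambda^2=8K^{104}$.

(2) By Corollary \ref{Cor:Plunnecke} (2), $|L^\perp|\,|X+Y|\leq|X+U_{L^\perp}|\,|Y+U_{L^\perp}|$. Now apply \eqref{Equ:syndrome}.
\end{proof}

\section{The Inverse Theorem for the Entropy}\label{Sec:Entropy}

The entropic form of the Pl\"unnecke inequality is due to Kaimanovich and Vershik \cite{KV} for classical variables, and to Goodarzi \cite{Goo} for convolutions of qudit states. We need it for arbitrary Weyl systems, so we include a proof. It is an instance of Petz's strong subadditivity for commuting conditional expectations \cite{Petz}.

\begin{proposition}\label{Prop:KV}
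For quantum variables $X,Y,Z$, we have
\[
h(X)\leq h(X+Y),\qquad h(X+Y+Z)+h(Y)\leq h(X+Y)+h(Y+Z).
\]
\end{proposition}
\begin{proof}
Let $b$ be a density for a Weyl system over any finite abelian group. For a subgroup $L$, put $b_L=E_L(b)$ and $I(L)=\tau(b_L\log b_L)$. If $L\leq L'$, then $D(b_{L'}\|b_L)=I(L')-I(L)$. Apply Proposition \ref{Prop:DPI} with $E_M$ to the pair $b_{L+M},b_L$. This gives
\begin{equation}\label{Equ:SSA}
I(L)+I(M)\leq I(L+M)+I(L\cap M).
\end{equation}

First take the system $W_X(\xi)\otimes W_Y(\eta)$ over $V^2$, with $b=x\otimes y$. Let $L$ be the diagonal and $M=0\times V$. Then $b_L=x*y$, $b_M=1\otimes y$, $L+M=V^2$ and $L\cap M=0$. So \eqref{Equ:SSA} is the first inequality.

Next take the product of the three systems over $V^3$, with $b=x\otimes y\otimes z$. Let $L=\{(\xi,\xi,\eta)\}$ and $M=\{(\eta,\xi,\xi)\}$. Then $L+M=V^3$, and
\[
b_L=(x*y)\otimes z,\qquad b_M=x\otimes(y*z),\qquad b_{L\cap M}=x*y*z.
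\]
So \eqref{Equ:SSA} is the second inequality.
\end{proof}

The numbers $h(X+Y)-h(X)$ and $h(X+Y)-h(Y)$ are nonnegative, and their sum is $2k(X,Y)$. Hence
\begin{equation}\label{Equ:k}
h(X+Y)-h(X),\quad h(X+Y)-h(Y),\quad|h(X)-h(Y)|\ \leq\ 2k(X,Y).
\end{equation}

\begin{theorem}\label{Thm:entropy}
Suppose $X,Y$ are compatible quantum variables, and $k=k(X,Y)$.
\begin{itemize}
\item[(1)] There is an isotropic subgroup $L$ with $\Delta_L(X),\Delta_L(Y)\leq Cd^4k$. For $d=2$, the bound can be replaced by $272k$.
\item[(2)] For every isotropic $L$, we have $k\leq\Delta_L(X)+\Delta_L(Y)$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Put $h_0=\min\{h(X),h(Y)\}$. By Proposition \ref{Prop:KV} and \eqref{Equ:k},
\[
h(X+(j+1)Y)-h(X+jY)\leq h(X+Y)-h(X)\leq2k,\qquad j\geq1.
\]
Since $h(X+Y)\leq h_0+2k$, we obtain
\[
h_0\leq h(jY)\leq h(X+jY)\leq h_0+2jk.
\]
Take $Z=dY$. Then $h(X)$, $h(Y)$ and $h(Z)$ lie in $[h_0,h_0+2dk]$, and $k(Z,Z)\leq4dk$. By Lemma \ref{Lem:classical} and Theorem \ref{Thm:ePFR}, there is a subgroup $H\leq G$ with $k(Z,U_H)\leq\kappa$, where $\kappa=4C_0d^4k$. By \eqref{Equ:k},
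\[
h(Y+U_H)\leq h(Z+U_H)\leq\log|H|+2\kappa,\qquad\big|\log|H|-h(Z)\big|\leq2\kappa.
\]
Using Proposition \ref{Prop:KV} again, we get
\[
h(X+U_H)\leq h(X+Y+U_H)\leq h(X+Y)-h(Y)+h(Y+U_H)\leq\log|H|+2\kappa+2k.
\]

Take $L=L_0$ and $r$ from Proposition \ref{Prop:radical}. Then
\[
h_L(X)+\log r\leq2\kappa+2k,\qquad\big|\log|L^\perp|-h(X)\big|\leq2\log r+2\kappa+2dk,
\]
and the same bounds hold for $Y$. Therefore
\[
\Delta_L(X),\ \Delta_L(Y)\leq6\kappa+(2d+4)k.
\]
For $d=2$, we can take $\kappa=\frac{11}{2}\cdot8k=44k$, and the right side is $272k$.

(2) Put $U=U_{L^\perp}$. By Proposition \ref{Prop:KV} and \eqref{Equ:syndrome},
\[
h(X+Y)\leq h(X+U+Y)\leq h(X+U)+h(U+Y)-h(U)=h_L(X)+h_L(Y)+\log|L^\perp|.
\]
It remains to subtract $\frac12h(X)+\frac12h(Y)$.
\end{proof}

\section{States of Qudits}\label{Sec:Qudits}

In this section, we return to Example \ref{Ex:qudit} and prove the theorems of the introduction.

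\subsection{The quantum convolution}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
For an odd prime $d$, the Weyl operators are normalized so that $w(\xi)w(\eta)=\omega^{[\xi,\eta]}w(\xi+\eta)$, where $[\cdot,\cdot]$ is a symplectic form and $\omega$ is a primitive $d$-th root of unity. Then
\begin{equation}\label{Equ:duality}
\Tr\big((\rho\boxtimes\sigma)w(\xi)^*\big)=\Tr\big(\rho\,w(s\xi)^*\big)\Tr\big(\sigma\,w(t\xi)^*\big),
\end{equation}
which is the convolution-multiplication duality of \cite{BGJ1,BGJ2}.

Let $X$ have the Weyl system $\xi\mapsto w(s\xi)$ and the density $d^n\rho$. Let $Y$ have the Weyl system $\xi\mapsto w(t\xi)$ and the density $d^n\sigma$. Since $s$ and $t$ are invertible, $X$ and $Y$ are compatible, and they have the same isotropic subgroups and syndrome projections as $w$. Their sizes and entropies are those of $X_\rho$ and $X_\sigma$.

Since $s^2+t^2=1$, the map $w(\xi)\mapsto w(s\xi)\otimes w(t\xi)$ extends to a $*$-isomorphism onto $\A_{X+Y}$. By \eqref{Equ:duality}, it is an isomorphism from $X_{\rho\boxtimes\sigma}$ to $X+Y$. By the formulas in Example \ref{Ex:qudit}, Theorem \ref{Thm:rank} becomes Theorem \ref{main1}. Moreover, $\Delta_L(X)=\Delta_L(\rho)$ and $\Delta_L(Y)=\Delta_L(\sigma)$, so Theorem \ref{Thm:entropy} gives Theorem \ref{main2}.
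\end{proof}

\begin{remark}
For qubits, Bu, Gu and Jaffe use a convolution $\boxtimes_3$ of three states \cite{BGJ2}. It is the restriction of the product state to the algebra spanned by the operators $w(\xi)^{\otimes3}$. Thus $\boxtimes_3(\rho,\rho,\rho)$ corresponds to $3X_\rho$. Since $|2X_\rho|\leq|3X_\rho|$ and $h(2X_\rho)\leq h(3X_\rho)$, Theorems \ref{Thm:rank} (1) and \ref{Thm:entropy} (1) apply to this convolution as well.
\end{remark}

\subsection{The Pauli spectrum of a pure state}

Let $d\geq2$ be arbitrary, let $\psi$ be a unit vector, and let $X=X_{|\psi\rangle\langle\psi|}$. Taking complex conjugates of all matrix entries, we obtain a variable $\overline X=(\overline w,\overline x)$. Its bicharacter is $\overline{\beta_X}$, so it is compatible with $X$. The size, the entropy, $N_L$ and $h_L$ are the same for $X$ and $\overline X$.

\begin{lemma}\label{Lem:Bell}
We have $|X+\overline X|=K(\psi)d^n$ and $k(X,\overline X)=M_1(\psi)$.
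\end{lemma}
\begin{proof}
The operators $w(\xi)\otimes\overline{w(\xi)}$ form a representation of $V$. Sending them to $\langle\cdot,\xi\rangle$, we identify $X+\overline X$ with the classical variable of the distribution
\[
\mu(g)=\frac1{|V|}\sum_{\xi\in V}|\widehat x(\xi)|^2\langle g,\xi\rangle=\frac{\tau(\alpha_g(x)x)}{|V|}.
\]
The bicharacter of $w$ is nondegenerate. Hence there is a bijection $g\mapsto\eta_g$ from $G$ to $V$, such that $\alpha_g$ is conjugation by $w(\eta_g)$. Since $x=d^n|\psi\rangle\langle\psi|$, we get $\mu(g)=d^{-n}|\langle\psi,w(\eta_g)\psi\rangle|^2$. Finally, $h(X)=n\log d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We apply the inverse theorems to $X$ and $\overline X$, with $m=d^n$, and use Lemma \ref{Lem:Bell}.

Theorem \ref{Thm:rank} (1) gives an isotropic $L$ with $D_L\leq1$. So $L$ defines a stabilizer basis, and $N_L(X)$ is the number of nonzero amplitudes of $\psi$ in this basis. This proves the upper bounds for $\spar(\psi)$.

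Next take $L$ from Theorem \ref{Thm:entropy} (1), and extend it to a maximal isotropic subgroup $L'$. By Lemma \ref{Lem:structure} (3), $L'$ defines a stabilizer basis. Each syndrome space of $L$ is spanned by $D_L$ vectors of this basis. Hence
\[
P_1(\psi)\leq h_{L'}(X)\leq h_L(X)+\log D_L=\Delta_L(X).
\]
This proves the upper bounds for $P_1(\psi)$.

The two lower bounds follow from part (2) of Theorems \ref{Thm:rank} and \ref{Thm:entropy}, applied to an optimal stabilizer basis.
\end{proof}

\section{Concluding Remarks}\label{Sec:Remarks}

\subsection{A comparison with the classical case}

For classical variables, Theorems \ref{Thm:rank} and \ref{Thm:entropy} contain Theorems \ref{Thm:PFR} and \ref{Thm:ePFR}, up to the constants. We lose one factor $d$, because we add $d$ copies of $Y$ to reach a commutative algebra. We have not tried to optimize the constants.

Some dependence on $d$ is necessary. Let $d$ be a large prime for which one can take $s=t$, let $n=1$, and let $\rho$ be maximally mixed on the first $m=\lfloor\sqrt d\rfloor$ basis vectors. Then $\rank(\rho\boxtimes\rho)=2m-1$, so $K<2$. A syndrome space of dimension at most $m$ is a line, so at least $m$ of them are needed in Theorem \ref{main1}.

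As in the classical case, one cannot replace $\Delta_L(\rho)$ by the relative entropy from $\rho$ to a single normalized syndrome projection. For the state $\rho=(1-\varepsilon)|0\rangle\langle0|+\varepsilon d^{-n}1$, this relative entropy is finite only when $L=0$. It then tends to $n\log d$ as $\varepsilon\to0$, while $S(\rho\boxtimes\rho)-S(\rho)$ tends to zero.

\subsection{Applications}

A bound for the relative entropy does hold if mixtures of stabilizer states are allowed. The minimum over such mixtures is the relative entropy of magic \cite{VMGE}.

\begin{corollary}
The relative entropy of magic of a state $\rho$ of $n$ qudits is at most $Cd^4\big(S(\rho\boxtimes\rho)-S(\rho)\big)$.
\end{corollary}
\begin{proof}
For an isotropic $L$, the state $E_L(\rho)$ is a mixture of stabilizer states. The relative entropy from $\rho$ to it is
\[
S(E_L(\rho))-S(\rho)=h_L(\rho)+\log D_L-S(\rho)\leq\Delta_L(\rho).
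\]
Now apply Theorem \ref{main2}.
\end{proof}

A Clifford unitary conjugates each Pauli operator to a single Pauli operator. The next result describes the unitaries which do so with $K$ terms on average.

\begin{corollary}
Suppose $U$ is a unitary on $n$ qubits, and $\tau(U^*PUQ)\neq0$ for at most $K4^n$ pairs of Pauli strings $P,Q$. Then $U$ is the product of a Clifford unitary and a linear combination of at most $64K^{208}$ Pauli strings.
\end{corollary}
\begin{proof}
Identify an operator $F$ with the vector $(F\otimes1)\Omega$, where $\Omega$ consists of $n$ Bell pairs. Then $P\otimes Q$ acts by $F\mapsto PFQ^{T}$, and $Q^T=\pm Q$. So $U$ is a pure state of $2n$ qubits with Pauli rank at most $K2^{2n}$. By Theorem \ref{main3}, it is a linear combination of $N\leq8K^{104}$ vectors of a stabilizer basis.

Every stabilizer state of $n+n$ qubits is equivalent, under a Clifford unitary on each half, to $n-j$ Bell pairs together with $2j$ qubits in the state $|0\rangle$, for some $j$ \cite{FCYBC}. The vectors of a stabilizer basis are Pauli translates of one another. Hence there are Clifford unitaries $C_1,C_2$, such that every vector of our basis is a scalar multiple of $C_1P\Pi QC_2$ for some Pauli strings $P,Q$, where $\Pi=1^{\otimes(n-j)}\otimes|0\rangle\langle0|^{\otimes j}$.

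Since $\rank U=2^n$ and $\rank\Pi=2^{n-j}$, we have $2^j\leq N$. The projection $\Pi$ is a linear combination of $2^j$ Pauli strings. Thus $F=C_1^*UC_2^*$ is a linear combination of at most $N^2$ Pauli strings, and so is $C_2^*FC_2$. Finally, $U=(C_1C_2)(C_2^*FC_2)$.
\end{proof}

\subsection{Characterizations of sparse states}

We collect the descriptions of pure states obtained above.

\begin{theorem}
Suppose $d$ is an odd prime, $\boxtimes$ is a quantum convolution, and $\psi$ is a pure state of $n$ qudits. If one of the following numbers is at most $K$, then all of them are at most $(2K)^{Cd^4}$:
\begin{itemize}
\item[(1)] the least number $\spar(\psi)$ of nonzero amplitudes in a stabilizer basis;
\item[(2)] the normalized Pauli rank $K(\psi)$;
\item[(3)] the rank of $\psi\boxtimes\psi$;
\item[(4)] the least rank of $\psi\boxtimes\varphi$ over all pure states $\varphi$.
\end{itemize}
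\end{theorem}
\begin{proof}
By Theorems \ref{main1} and \ref{main3}, each of (2), (3) and (4) is at most $\spar(\psi)^2$. By the same theorems, a bound $K$ for any of them gives $\spar(\psi)\leq(2K)^{Cd^4}$. The statement follows after doubling $C$.
\end{proof}

\end{document}
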